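# First-Order Melting of Quantum Membranes in Large Rydberg or Molecule Synthetic Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar exchange can bind an array of Rydberg atoms or polar molecules into a membrane that is narrow in the synthetic dimension. Mean-field theory predicts first-order melting when the number $N_s$ of synthetic sites is large, whereas quantum Monte Carlo at $N_s=10$ finds a continuous transition. We analyze the full quantum model rigorously at large $N_s$. For every tunneling $J$ and either sign of the interaction $V$, we express the limiting free energy through the binding energies of finite clusters, and show that binding sets in at $T=\Delta_*/\ln N_s$ for a constant $\Delta_*$ that we identify. In two or more real dimensions, we prove that melting becomes first order as $N_s\to\infty$ in two regimes. For strong interactions of either sign, the latent heat is the binding energy $\Delta_{XY}$ of the spin-1/2 XY model, and $T_c=\Delta_{XY}/\ln N_s$. For weak attraction, the latent heat is of order $V^2/J$, and it persists out to $J/|V|$ proportional to $N_s$. In both regimes we bound the width of the transition at finite $N_s$.

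## I. Introduction

Resonant fields can make the internal levels of a particle behave like the sites of an extra lattice direction [1,2]. Such a synthetic dimension can be built from Rydberg levels of atoms [3,4] or rotational levels of polar molecules [5]. In both cases the particles interact by dipolar exchange between adjacent synthetic sites. Square arrays of more than a hundred atoms with five synthetic sites have now been studied experimentally [6].

The exchange interaction binds the particles into strings or membranes of finite synthetic width [5,7]. Dasgupta *et al.* [8] computed the finite-temperature phase diagram in mean-field theory. For attractive interactions and $N_s>6$ they found first-order melting at small tunneling, ending at a tricritical point. Their numerical trends suggest that, as $N_s\to\infty$, the transition temperatures vanish and the tricritical point recedes to $J/|V|=\infty$. Quantum Monte Carlo (QMC) on the square lattice instead found a continuous transition at $N_s=10$ [9], with a possible step in the data at $N_s=14$.

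Several questions are therefore open for the quantum model. (1) How does the transition temperature depend on $N_s$? (2) Is the latent heat an artifact of mean-field theory? (3) Does the gas condense directly into a membrane, or does it first form small bound clusters, which a product state cannot describe? (4) Does binding survive at finite temperature for repulsive interactions?

In this paper we address these questions at large $N_s$ without a mean-field approximation. We determine the temperature at which binding sets in for all $J$ and $V$. For strong interactions, and for weak attraction, we prove that the gas condenses in a single step in every dimension $d\ge2$. The statements about the order of the transition concern the limit $N_s\to\infty$. At finite $N_s$ we confine the energy drop to a narrow temperature window, but we do not prove that the free energy is singular there.

Section II defines the model, Sec. III presents the two inequalities that replace mean-field theory, and Sec. IV gives the resulting phase diagram. Section V concludes. The proofs are in the appendices.

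## II. Dipolar Synthetic Dimensions

Each site $i$ of a $d$-dimensional hypercubic lattice holds one atom or molecule, with synthetic coordinate $\nu_i\in\mathbb Z_{N_s}$. The Hamiltonian is

$$
H=J\sum_i K_i+V\sum_{\langle ij\rangle}W_{ij},\qquad K_i=2-S_i-S_i^\dagger , \tag{1}
$$

where $J\ge0$, the operator $S_i$ shifts $\nu_i$ by one, and

$$
W_{ij}=\sum_\nu |\nu,\nu-1\rangle\langle\nu-1,\nu|_{ij}+\text{h.c.}
$$

This is the model of Ref. [8] plus a constant $2J$ per atom, so that a free atom has zero ground-state energy.

On a torus of even side $L$ with $n=L^d$ atoms, let

$$
p(\beta)=\lim_{L\to\infty}\frac1n\ln \operatorname{Tr}e^{-\beta H},\qquad u=-p'(\beta),
$$

with $\beta=1/T$. The function $p$ is convex and does not depend on the real-space boundary conditions. The energy per atom $u$ increases with $T$, and at a kink of $p$ it denotes either one-sided value. We write $-\Delta$ for the ground-state energy per atom. The thermodynamic limit is always taken before $N_s\to\infty$.

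## III. Beyond Mean Field Theory

A free atom has entropy close to $\ln N_s$. An atom in a membrane gives up this entropy and gains the energy $\Delta$, which suggests a transition at $T\simeq\Delta/\ln N_s$. The difficulty is to exclude everything in between.

For a finite set $X$ of real sites, let $H_X$ be Eq. (1) restricted to $X$, with an infinite synthetic dimension. Its binding energy is $E(X)=-\inf\operatorname{spec}H_X$. A bound cluster still moves as a whole, so it loses only $(|X|-1)\ln N_s$ of entropy. The relevant energy scale is therefore

$$
\Delta_*=\sup_{|X|\ge2}\frac{E(X)}{|X|-1}\le 2d|V| . \tag{2}
$$

For classical large-entropy models, intermediate states are excluded by reflection positivity [10,11], and this extends to some quantum models at large spin [12]. We know of no reflection under which Eq. (1) is positive. Instead we compare $H$ with two models that are reflection positive.

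The first describes strong interactions. At $J=0$, two adjacent synthetic sites realize the spin-1/2 XY model [7], $H_{XY}=-|V|\sum(\sigma_i^+\sigma_j^-+\text{h.c.})$. Let $-E_{XY}(G)$ be its ground-state energy on a graph $G$, and let $-\Delta_{XY}$ be its ground-state energy per site on $\mathbb Z^d$.

**Lemma 1.** *Let $d\ge2$. Every connected subgraph $G$ of $\mathbb Z^d$ with $m$ sites satisfies $E_{XY}(G)\le(m-1)\Delta_{XY}$.*

The second describes weak attraction. For $V<0$, define

$$
\xi=J/|V|,\qquad \omega=V^2/J,\qquad M=N_s/\xi .
$$

Here $\xi$ sets the width of a bound state, $\omega$ sets its energy, and $M$ is the length of the synthetic dimension in units of that width. Let $P_{ij}$ project onto $\nu_i=\nu_j$, and define the Potts-like Hamiltonian

$$
H_P=J\sum_iK_i-2|V|\sum_{\langle ij\rangle}P_{ij}. \tag{3}
$$

**Lemma 2.** *For $V<0$, $d\ge2$, $\xi\ge1$ and $M\ge1$,*

$$
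\pm(H-H_P)\le(1+8d)\,\xi^{-1/2}\,\big(H_P+6d^2\omega n\big). \tag{4}
$$

This operator inequality is uniform in $N_s$ and in the volume. The lemmas are proved in Appendices B and C.

## IV. Phase Diagram

The first result covers all couplings.

**Theorem 1.** *Fix $d\ge1$, $J\ge0$, $V\in\mathbb R$ and $b>0$. Then*

$$
\varphi(b):=\lim_{N_s\to\infty}\frac{p(b\ln N_s)}{\ln N_s}
=\lim_{\ell\to\infty}\frac1{\ell^d}\max_\pi\sum_{X\in\pi}\big[1+bE(X)\big], \tag{5}
$$

*where $\pi$ runs over the partitions of a box of side $\ell$. Moreover, $\varphi(b)=1$ exactly when $b\Delta_*\le1$. At fixed $T\ln N_s>\Delta_*$ the energy $u$ tends to zero. At fixed $T\ln N_s<\Delta_*$ it stays below a negative constant.*

Similar cluster formulas are known for dilute classical gases at low temperature [13]. Two atoms bind when $V<0$ or $V>2J$ [5,7], so $\Delta_*>0$ in both ranges. Binding thus survives at finite temperature for sufficiently strong repulsion, and its onset temperature vanishes as $\Delta_*/\ln N_s$. For $0\le V\le J/d$ no cluster binds (Appendix A).

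For strong interactions the maximization in Eq. (5) can be carried out, with an explicit error.

**Theorem 2.** *Let $d\ge2$, let $N_s\ge4$ be even, and let $V\ne0$ have either sign. For all $\beta>0$ and $J\ge0$,*

$$
-2\beta J\le p(\beta)-\max\{\ln N_s,\ \beta\Delta_{XY}\}\le(d+2)\ln2 . \tag{6}
$$

*Set $T_c=\Delta_{XY}/\ln N_s$ and $r=(d+2)\ln2/\ln N_s+4J/\Delta_{XY}$. For $0<\delta<1$,*

$$
\begin{aligned}
u&\ge-(r/\delta)\,\Delta_{XY}&&\text{if } T_c/T\le1-\delta,\\
u&\le-(1-r/\delta)\,\Delta_{XY}&&\text{if } T_c/T\ge1+\delta .
\end{aligned} \tag{7}
$$

As $N_s\to\infty$ and $J/V\to0$, the energy becomes a step function of $T/T_c$. The latent heat is the entire binding energy, and no cluster phase intervenes. At $J=0$, Theorem 1 extends this limit to odd $N_s$.

On the square lattice, the published QMC energy of the XY model [14] gives $\Delta_{XY}\approx1.0976|V|$, so

$$
T_c\approx\frac{1.0976\,|V|}{\ln N_s}.
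$$

The best product state binds by only $|V|$ per atom. Quantum fluctuations therefore raise this scale by about ten percent.

The condition $d\ge2$ is necessary. In a chain, $\Delta_{XY}=2|V|/\pi$ is smaller than the pair binding energy $|V|$. By Theorem 1, finite clusters then appear at a higher temperature than the string.

The last result concerns weak attraction, the region into which the mean-field tricritical point recedes.

**Theorem 3.** *Let $d\ge2$, $V<0$ and $0<\alpha<1/4$. There are constants $M_0,\xi_0,C$, depending only on $d$ and $\alpha$, with the following property. If $M\ge M_0$ and $\xi\ge\xi_0$, then $\omega\le\Delta\le4d^2\omega$, and there is a temperature $T_c$ such that*

$$
\left|\frac{T_c\ln M}{\Delta}-1\right|\le\alpha \tag{8}
$$

*and*

$$
\begin{aligned}
u&\ge-\alpha\Delta&&\text{if } T_c/T\le1-C\xi^{-1/2},\\
u&\le-(1-\alpha)\Delta&&\text{if } T_c/T\ge1+C\xi^{-1/2}.
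\end{aligned} \tag{9}
$$

Take $N_s\to\infty$ at any fixed $M\ge M_0$. The window in Eq. (9) closes as $N_s^{-1/2}$, while the energy drop stays above $(1-2\alpha)\Delta$. First-order melting thus extends as far as $J/|V|=N_s/M_0$, even in two dimensions. The entropy drop is of order $\ln M$, so the specific heat inside the window reaches at least a constant times $\sqrt{J/|V|}\,\ln M$.

In both theorems the cold side is bound in the synthetic dimension. Since $K_i\ge0$, two neighboring atoms occupy adjacent synthetic sites with probability at least $-u/(d|V|)$. At fixed $J/|V|$ this does not decay with $N_s$, whereas for free atoms the probability is $2/N_s$.

## V. Conclusion and Outlook

The first-order melting predicted in Ref. [8] is a property of the quantum model at large $N_s$, for both strong interactions and weak attraction. At strong coupling it also holds for repulsive interactions. The transition temperature vanishes logarithmically in $N_s$ at fixed couplings, with a coefficient set by the exact binding energy.

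Several problems remain. We have not proved spontaneous breaking of synthetic translations, or a singularity of $p$ at finite $N_s$. Our constants are too large to decide the order of the transition at $N_s=10$, so there is no conflict with Ref. [9]. We do not locate the tricritical point or treat the delocalized ordered phase of Ref. [8]. At intermediate $J/V$, Theorem 1 fixes the onset of binding but not its order. Deciding whether $\Delta_*=\Delta$ there is a purely zero-temperature problem, and it would settle whether a cluster gas precedes the membrane.

## Appendix A: Large-$N_s$ Solution

In the appendices we write $N=N_s$.

Cutting the lattice into boxes $B$ of side $\ell$ removes $d/\ell$ bonds per atom, and $\|W_{ij}\|=1$. Hence $|p-\ell^{-d}\ln Z_B|\le\beta d|V|/\ell$, where $Z_B$ is the partition function of one box. After division by $\ln N$, this error is $bd|V|/\ell$. To prove Eq. (5) it therefore suffices to show, for fixed $B$, that

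$$
\lim_{N\to\infty}\frac{\ln Z_B(b\ln N)}{\ln N}=\max_\pi\sum_{X\in\pi}[1+bE(X)]. \tag{A1}
$$

The constants in this appendix do not depend on $N$.

*Lower bound.* Fix $\pi$ and $\eta>0$. For each $X\in\pi$, choose a finitely supported state with energy at most $-E(X)+\eta$. Divide the synthetic ring into at least $cN$ mutually nonadjacent arcs, each long enough to hold any of these states.

Placing the clusters in distinct arcs gives at least $c'N^{|\pi|}$ orthonormal states. Each has mean energy at most $-\sum_XE(X)+|B|\eta$. Now use $Z_B\ge\sum_\psi e^{-\beta\langle\psi|H|\psi\rangle}$, and let $N\to\infty$ and then $\eta\to0$.

*Upper bound.* We use IMS localization [15]. Choose real functions $\chi_a$ on the ring, supported on arcs of length at most $4w$ with bounded overlap, such that

$$
\sum_a\chi_a^2=1,\qquad \sum_a[\chi_a(\nu+1)-\chi_a(\nu)]^2\le C/w^2 .
$$

For $\mathbf a=(a_i)_{i\in B}$, set $\chi_{\mathbf a}=\prod_i\chi_{a_i}(\nu_i)$. Each term of $H$ moves at most two atoms by one step, so

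$$
\Big\|H-\sum_{\mathbf a}\chi_{\mathbf a}H\chi_{\mathbf a}\Big\|\le C'/w^2,
$$

with $C'$ independent of $w$. Let $H_{\mathbf a}$ be the compression of $H$ to the product of the arcs $a_i$. The map $\psi\mapsto\bigoplus_{\mathbf a}\chi_{\mathbf a}\psi$ is an isometry, so the min-max principle gives

$$
Z_B\le e^{\beta C'/w^2}\sum_{\mathbf a}\operatorname{Tr}e^{-\beta H_{\mathbf a}} .
$$

Link two atoms when their arcs overlap or are adjacent. The connected classes form a partition $\pi$. Different classes do not interact, and for large $N$ no class wraps around the ring. Thus $H_{\mathbf a}\ge-\sum_{X\in\pi}E(X)$.

The dimension of $H_{\mathbf a}$ is at most $(4w)^{|B|}$, and at most $C''N^{|\pi|}$ choices of $\mathbf a$ give the same $\pi$. Letting $N\to\infty$ and then $w\to\infty$ proves Eq. (A1).

*Consequences.* If $b\Delta_*\le1$, then $1+bE(X)\le|X|$ for every $X$, with equality for single atoms. So $\varphi=1$.

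If $b\Delta_*>1$, some $X$ has $1+bE(X)>|X|$. A periodic packing of $X$ among single atoms then gives $\varphi>1$.

The function $p(b\ln N)/\ln N$ is convex in $b$, with derivative $-u$. Convergence of convex functions now gives the statements about $u$ and completes Theorem 1. $\square$

Finally, consider $V\ge0$. We have

$$
\langle W_{ij}\rangle\ge-\tfrac12\sum_\nu|\psi(\nu,\nu-1)-\psi(\nu-1,\nu)|^2 .
$$

Each squared difference is at most the sum of the squared differences along the four edges of the square $\{\nu-1,\nu\}^2$. Hence $W_{ij}\ge-(K_i+K_j)/2$, and $H\ge(J-dV)\sum_iK_i$. So $\Delta_*=0$ when $0\le V\le J/d$.

## Appendix B: Strong-Interaction Solution

Set $|V|=1$.

### 1. Proof of Lemma 1

Assume $m\ge2$, and embed $G$ in a large even torus. To each site $x$ assign the set $D_x$ of directions in which it has a bond of $G$. For an arbitrary assignment $D$, keep a bond when both of its endpoints select it, and let $Z(D)$ be the XY partition function of the resulting graph.

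After a spin rotation, each bond term is $-\frac12(\sigma^x\sigma^x+\sigma^z\sigma^z)$, times one factor 0 or 1 from each endpoint. All these matrices are real. For any reflection plane that bisects bonds, the Dyson–Lieb–Simon inequality [16] therefore gives $Z(D)^2\le Z(D^+)Z(D^-)$. Here $D^\pm$ consists of one half of $D$ together with its mirror image.

The chessboard estimate [17] then gives

$$
Z(D)\le\prod_xZ(\overline{D_x})^{1/n},
$$

where $\overline{D_x}$ is obtained by reflecting $D_x$ onto every site. (Chessboard estimates for a site-diluted XY model appear in Ref. [18].) Taking $\beta\to\infty$ and then $L\to\infty$,

$$
E_{XY}(G)\le\sum_{x\in G}\epsilon(D_x), \tag{B1}
$$

where $\epsilon(D_x)$ is the binding energy per site of the periodic graph $\overline{D_x}$. Deleting bonds cannot increase the binding energy, by the Perron–Frobenius theorem. So $\epsilon(D_x)\le\Delta_{XY}$.

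Call $x$ a *corner* if $D_x$ contains no pair of opposite directions. If a corner has $k$ bonds, then $1\le k\le d$, and $\overline{D_x}$ is a disjoint union of $k$-dimensional cubes.

Following Anderson [19], write the Hamiltonian of these cubes as half the sum of the stars centered on their sites. By addition of angular momenta, a star with $k$ leaves has norm $s_1=1$, $s_2=\sqrt2$, and in general $s_k\le(k+1)/2$. A product state gives $\Delta_{XY}\ge d/2\ge\max\{1,k/2\}$. Therefore

$$
\epsilon(D_x)\le s_k/2\le(1-2^{-k})\Delta_{XY}. \tag{B2}
$$

The last step uses $\frac12\le\frac12$ for $k=1$, $\frac1{\sqrt2}\le\frac34$ for $k=2$, and $\frac{k+1}4\le\frac{7k}{16}$ for $k\ge3$.

For each of the $2^d$ vectors $v\in\{\pm1\}^d$, any site of $G$ that maximizes $v\cdot x$ is a corner. A corner with $k$ bonds can be a maximizer for at most $2^{d-k}$ of these vectors. Hence the sum of $2^{-k}$ over all corners is at least 1. With Eqs. (B1) and (B2), this gives $E_{XY}(G)\le(m-1)\Delta_{XY}$. $\square$

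### 2. Proof of Theorem 2

*Lower bound.* Jensen's inequality gives $p\ge\ln N-2\beta J$. Next take an XY ground state of definite magnetization on two adjacent synthetic sites, with a sublattice sign change if $V>0$. It has $\langle K_i\rangle=2$, so $p\ge\beta\Delta_{XY}-2\beta J$.

*Upper bound.* Since $K_i\ge0$, it suffices to treat $J=0$. On a box with $n$ sites and free boundaries,

$$
Z\le\sum_k\frac{\beta^k}{k!}\sum_{e_1,\dots,e_k}\operatorname{Tr}(W_{e_1}\cdots W_{e_k}),
$$

where the $e_j$ are bonds. Each trace counts the level assignments for which every successive swap involves adjacent levels and the final assignment equals the initial one.

Let $G$ be the graph formed by the bonds that occur in the word. Let $c$ be its number of components, including isolated sites. As in the interchange representation [20], regard each level as a token carried along by the swaps, and link two tokens if they are ever swapped.

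The tokens in one component of $G$ are connected by these links. Otherwise a linked class would occupy a fixed proper subset of the component at all times, and no bond leaving that subset could occur in the word.

Linked tokens differ by $\pm1$, so the trace is at most $N^c2^n$. If the trace is nonzero, the parities of a valid assignment form a valid assignment for the same word in the XY model, because $N$ is even. The trace is therefore at most $N^c2^n$ times the corresponding XY trace.

The XY terms with a given $G$ sum to at most $2^ne^{\beta E_{XY}(G)}$. Lemma 1, applied to each component, gives $E_{XY}(G)\le(n-c)\Delta_{XY}$. There are at most $2^{dn}$ graphs, so

$$
Z\le2^{(d+2)n}\max_{0\le c\le n}N^ce^{\beta\Delta_{XY}(n-c)} .
$$

This proves Eq. (6).

Let $\beta_c=1/T_c$. By convexity, $p'((1-\delta)\beta_c)$ is at most the slope of the chord of $p$ over $[(1-\delta)\beta_c,\beta_c]$. Likewise, $p'((1+\delta)\beta_c)$ is at least the slope of the chord over $[\beta_c,(1+\delta)\beta_c]$. Inserting Eq. (6) and using the monotonicity of $u$ gives Eq. (7). $\square$

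## Appendix C: Weak-Attraction Solution

Write $U=|V|$ and $\mu=\ln M$. The constants $C$ depend only on $d$ and may change from line to line. The symbol $o(1)$ denotes a quantity that vanishes as $M\to\infty$, uniformly in $\xi\ge\xi_0$. The side $L$ is even and large, depending on the other parameters. Let $p_P$ and $\Delta_P$ be the analogs of $p$ and $\Delta$ for $H_P$.

### 1. Proof of Lemma 2

For a function $\psi$ on the ring, sum the increments of $|\psi|^2$ from its minimum to $\nu$ along both arcs. This gives

$$
|\psi(\nu)|^2\le\|\psi\|^2/N+\|\psi\|\,\|\nabla\psi\| .
$$

Since $\langle K\rangle=\|\nabla\psi\|^2$, it follows that $P_{ij}\le1/N+s+(K_i+K_j)/(8s)$ for every $s>0$. Choose $s=\lambda d/\xi$ with $\lambda\ge1$ and sum over bonds:

$$
2\lambda U\sum P_{ij}\le\frac J2\sum K_i+3\lambda^2d^2\omega n . \tag{C1}
$$

At $\lambda=1$, this shows that both $2U\sum P_{ij}$ and $\frac J2\sum K_i$ are at most $H_P+6d^2\omega n$.

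Next write $\psi(\nu,\nu-1)=\psi(\nu,\nu)+a_\nu$ and $\psi(\nu-1,\nu)=\psi(\nu,\nu)+a'_\nu$. Then $\sum|a_\nu|^2\le\langle K_j\rangle$ and $\sum|a'_\nu|^2\le\langle K_i\rangle$. Expanding $\langle W_{ij}\rangle$ and applying the Cauchy–Schwarz inequality gives, for every $\eta>0$,

$$
\pm(W_{ij}-2P_{ij})\le2\eta P_{ij}+(1+1/\eta)(K_i+K_j).
$$

With $\eta=\xi^{-1/2}$,

$$
\pm(H-H_P)\le\xi^{-1/2}\Big(2U\sum P_{ij}+4dJ\sum K_i\Big),
$$

and Eq. (4) follows. $\square$

Equation (C1) also gives $\Delta_P\le3d^2\omega$. For a lower bound, use the product state with $\psi(\nu)\propto\operatorname{sech}(d\nu/\xi)$. As $\xi,M\to\infty$, its kinetic and interaction energies per atom, in units of $\omega$, tend to $d^2/3$ and $-2d^2/3$. For large $\xi$ and $M$, therefore,

$$
\tfrac54\,\omega\le\Delta_P\le3d^2\omega . \tag{C2}
$$

### 2. Energy of a diluted lattice

Let $H_P(G)$ keep only the interactions on a set $G$ of bonds of the torus, and let $-E_P(G)$ be its ground-state energy. We claim that

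$$
E_P(G)\le\frac{|G|}{dn}\,E_P(\text{all bonds}). \tag{C3}
$$

We use Ginibre's inequality [21]. It states that if a Gibbs weight on a finite abelian group is the exponential of a real positive-definite function, then any two real positive-definite functions have nonnegative covariance.

Discretize imaginary time in steps $h$, with weight $(hJ)^{\operatorname{dist}(\nu,\nu')}$ between consecutive slices. Here dist is the distance on the ring. As $h\to0$, this reproduces $H_P$ up to a constant.

The Kronecker delta is positive definite. So is $-\operatorname{dist}$, after adding a constant, because its Fourier coefficient at $k\neq0$ is

$$
\frac{1-\cos(k\lfloor N/2\rfloor)}{1-\cos k}\ge0 .
$$

Hence the mixed derivatives of $\ln Z$ with respect to any two bond couplings are nonnegative. Taking $\beta\to\infty$, we find that adding a bond raises $E_P$ by at least as much when more bonds are already present.

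Order all bonds, and let $g_e$ be the increase in $E_P$ when $e$ is added to all its predecessors. Then $E_P(G)\le\sum_{e\in G}g_e$, with equality when $G$ is the full lattice. The symmetries of the torus act transitively on bonds, so averaging over the images of $G$ proves Eq. (C3).

### 3. Weight of a bond pattern

Restrict $\beta$ to the range

$$
\mu/4\le\beta\Delta_P\le4\mu . \tag{C4}
$$

Set $R=2\xi\mu^2$. Call a bond *close* if $\operatorname{dist}(\nu_i,\nu_j)\le R$, and *far* otherwise. Let $\Pi_G$ project onto the configurations whose set of close bonds is $G$. Let $c(G)$ count the components of $G$, including isolated sites. We claim that

$$
\operatorname{Tr}\Pi_Ge^{-\beta H_P}\le\exp\Big[c(G)\mu+\beta\Delta_P\frac{|G|}d+Cn\sqrt\mu\Big]. \tag{C5}
$$

Let $z(t)=\sum_ke^{-2tJ(1-\cos k)}$ be the partition function of one atom. For $1/8\le t\omega\le M^2$, it lies between two constant multiples of $M/\sqrt{t\omega}$. The Feynman–Kac formula gives

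$$
\operatorname{Tr}\Pi_Ge^{-tH_P}=z(t)^n\,\mathbb E_t\big[1_G\,e^{2U\Theta}\big].
$$

Here $\mathbb E_t$ averages over independent closed random walks of duration $t$, one per atom. The indicator $1_G$ refers to their positions at time zero. The variable $\Theta$ is the time that neighboring walks spend at the same level, summed over bonds. By Eq. (C1),

$$
\mathbb E_t\,e^{2\lambda U\Theta}\le\big(Ce^{3\lambda^2d^2\omega t}\big)^n . \tag{C6}
$$

Call a walk of duration $\beta$ *wild* if it moves farther than $R/2$ from its starting point. Each half of the closed walk, read from time zero, has density at most $z(\beta/2)/z(\beta)\le C$ relative to a free walk. Doob's inequality, applied to $e^{\pm\text{displacement}/\xi}$, bounds the probability of being wild by

$$
Ce^{-\mu^2+\beta\omega}\le e^{-\mu^2/2}.
$$

Consider first the configurations with at least $n/\sqrt\mu$ wild walks. By the Cauchy–Schwarz inequality and Eq. (C6) with $\lambda=2$, they contribute at most $\exp[n(C\mu-\mu^{3/2}/4)]\le1$.

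Otherwise, fix the set of wild walks, which can be done in at most $2^n$ ways. A far bond with no wild endpoint contributes nothing to $\Theta$. The contribution is thus at most $\operatorname{Tr}\Pi_Ge^{-\beta H_P(G')}$, where $G'$ is $G$ together with the bonds that touch a wild walk. In particular, $|G'|\le|G|+2dn/\sqrt\mu$. With $\tau=1/\omega\le\beta$,

$$
\operatorname{Tr}\Pi_Ge^{-\beta H_P(G')}\le e^{\beta E_P(G')}\operatorname{Tr}\Pi_Ge^{-\tau H_P}.
$$

By Eq. (C3), $\beta E_P(G')\le\beta\Delta_P|G|/d+Cn\sqrt\mu$.

The starting points of the walks are independent and uniform. Using a spanning forest of $G$, we get $\mathbb E_\tau1_G\le(5\mu^2/M)^{n-c(G)}$. Hölder's inequality and Eq. (C6), with $\lambda=\sqrt\mu$, now give

$$
\operatorname{Tr}\Pi_Ge^{-\tau H_P}
\le(CM)^n\Big(\frac{5\mu^2}M\Big)^{(n-c(G))(1-1/\lambda)}e^{C\lambda n}
\le e^{c(G)\mu+Cn\sqrt\mu}.
$$

This proves Eq. (C5).

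Keeping only the free atoms, or only the ground state, gives the lower bound

$$
\frac1n\ln\operatorname{Tr}e^{-\beta H_P}\ge\max\{\mu,\beta\Delta_P\}-C\sqrt\mu . \tag{C7}
$$

### 4. First-order transition of $H_P$

This step follows the energy–entropy argument of Kotecký and Shlosman [10]. The measure on walks is a classical nearest-neighbor Gibbs measure, so it is reflection positive in planes through sites.

We can therefore use the chessboard estimate [17,22]. Assign to each close/far pattern on a unit cube a weight, the $n$th root of the probability that its reflections fill the torus. The probability that given patterns occur on distinct cubes is then at most the product of their weights.

Call a cube *mixed* if it has both close and far edges. For such a pattern, let $f$ be the fraction of close edges, and $\kappa$ the fraction of vertices with no close edge. The reflected pattern has $|G|=fdn$. It also has $c(G)\le\kappa n+dn/L$, because every nonisolated site lies on a straight line of close bonds around the torus.

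Now $f$ is the average over vertices of (number of close edges)$/d$, and some vertex has both kinds of edge. Hence

$$
\kappa+f\le1-\frac1{d2^d}.
$$

By Eqs. (C5) and (C7), the weight of every mixed pattern is at most $\exp[-\mu/(d2^d)+C\sqrt\mu]$.

Mixed cubes separate the all-close cubes from the all-far cubes. The usual Peierls sum [10,22] then shows that, for any two bonds, the probability that the first is close and the second far is at most $\eta^2$. Here $\eta=o(1)$, uniformly in $L$ and in the range (C4). The fraction $\rho$ of close bonds therefore satisfies

$$
\langle\rho(1-\rho)\rangle\le\eta^2,\qquad \operatorname{Prob}(\eta<\rho<1-\eta)<\tfrac14 . \tag{C8}
$$

A component with $m<L$ sites has at most $d(m-1)$ bonds, and there are at most $n/L$ larger components. Thus $c(G)\le n(1-\rho+1/L)$ for every $G$. Summing Eq. (C5) over $G$ shows that the total weight of the configurations with a given $\rho$ is at most

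$$
\exp\big\{n\big[(1-\rho)\mu+\rho\beta\Delta_P+C\sqrt\mu\big]\big\}. \tag{C9}
$$

Comparing with Eq. (C7), we see that $\operatorname{Prob}(\rho\ge\frac12)$ is near 0 at $\beta\Delta_P=\mu/2$ and near 1 at $\beta\Delta_P=2\mu$. By continuity, it equals $\frac12$ at some $\beta_L$ in between. By Eq. (C8), both events $\rho\le\eta$ and $\rho\ge1-\eta$ have probability at least $\frac14$ at $\beta_L$.

Let $Y_-(\beta)$ and $Y_+(\beta)$ be $n^{-1}\ln\operatorname{Tr}\Pi e^{-\beta H_P}$, with $\Pi$ the projector onto these two events respectively. Both functions are convex in $\beta$. Both lie below the finite-volume $p_P$, and they equal it up to $O(1/n)$ at $\beta_L$. Throughout the range (C4), Eq. (C9) gives

$$
Y_-\le\mu+o(1)\mu,\qquad Y_+\le\beta\Delta_P+o(1)\mu .
$$

Together with Eq. (C7), this forces $\beta_L\Delta_P=[1+o(1)]\mu$. Taking chords over $[\beta_L,2\beta_L]$ and $[\beta_L/2,\beta_L]$, respectively, gives

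$$
Y_-'(\beta_L)\le o(1)\Delta_P,\qquad Y_+'(\beta_L)\ge[1-o(1)]\Delta_P .
$$

The tangent lines of $Y_\pm$ at $\beta_L$ lie below the finite-volume $p_P$. Pass to a subsequence along which $\beta_L\to\beta_c$. Then $\beta_c\Delta_P=[1+o(1)]\mu$, and

$$
p_P'(\beta_c^-)\le o(1)\Delta_P,\qquad p_P'(\beta_c^+)\ge[1-o(1)]\Delta_P . \tag{C10}
$$

Thus $H_P$ has a true first-order transition at finite $N$.

### 5. Proof of Theorem 3

Let $\varepsilon=(1+8d)\xi^{-1/2}$. Lemma 2 gives $|\Delta-\Delta_P|\le C\varepsilon\omega$. With Eq. (C2) and the value of $\beta_c$, this proves the bounds on $\Delta$, and Eq. (8) for $T_c=1/\beta_c$.

Lemma 2 also gives

$$
p_P\big((1+\varepsilon)\beta\big)-6d^2\varepsilon\omega\beta\le p(\beta)\le p_P\big((1-\varepsilon)\beta\big)+6d^2\varepsilon\omega\beta .
$$

For $\beta_c/4\le\beta\le4\beta_c$, Eq. (C1) and the bounds on $z$ give $0\le p_P\le C\mu$. By convexity, $|p_P'|\le C\omega$ on $[\beta_c/2,2\beta_c]$. Hence $|p-p_P|\le C\varepsilon\mu$ whenever $|\beta/\beta_c-1|\le\frac14$.

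For $0<\delta\le\frac14$, compare the chords of $p$ and $p_P$ on either side of $\beta_c$:

$$
\begin{aligned}
p'\big((1-\delta)\beta_c\big)&\le p_P'(\beta_c^-)+C\varepsilon\omega/\delta,\\
p'\big((1+\delta)\beta_c\big)&\ge p_P'(\beta_c^+)-C\varepsilon\omega/\delta .
\end{aligned}
$$

Choose $M_0$ so that the $o(1)$ terms in Eq. (C10) are below $\alpha/4$. Take $\delta$ to be a sufficiently large multiple of $\varepsilon/\alpha$, and then $\xi_0$ large enough that $\delta\le\frac14$ and $|\Delta-\Delta_P|\le\alpha\Delta/4$. Monotonicity of $u$ gives Eq. (9). $\square$
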